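\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Idempotents and the orbit type stratification of a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches and Zoller showed that the rational equivariant cohomology of a torus action on a compact space determines the labelled poset of ramified orbit type strata. For a class of equivariantly formal manifolds they showed that it determines all strata and their equivariant cohomology. We give short proofs of both theorems. Strata appear as primitive idempotents in localizations of the equivariant cohomology algebra, and their equivariant cohomology is obtained by intersecting two explicit subalgebras of one such localization. This formula needs neither smoothness nor orientability.
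\end{abstract}

\section{Introduction}

Equivariant cohomology distinguishes toric manifolds, by a theorem of Masuda \cite{M}, and it distinguishes GKM graphs, by a theorem of Franz--Yamanaka \cite{FY}. For general actions, Quillen \cite{Q} and Allday \cite{All} had earlier described the spectrum of the equivariant cohomology ring in terms of fixed point sets of subgroups. Against this background, Goertsches--Zoller \cite{GZ} studied, for an action of a compact torus $T$ on a space $X$, the poset $\chi$ of all components of the fixed point sets $X^U$ of subtori $U\subset T$. Each $C\in\chi$ is labelled by the largest subtorus $\lambda(C)$ that fixes it pointwise. Actions on spheres show that $H_T^*(X)$ need not determine all of $\chi$. It does determine the \emph{ramified} elements, which are generated from the minimal ones by repeatedly taking minimal upper bounds of pairs. This is \cite[Theorem 3.16]{GZ}, which we reprove as Theorem \ref{thm:poset}:

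\begin{thm*}
For a compact $T$-space $X$, the $H^*(BT)$-algebra $H_T^*(X)$, with rational coefficients, determines the poset $\overline\chi$ of ramified elements of $\chi$ and the labels $\lambda|_{\overline\chi}$.
\end{thm*}

The proof in \cite{GZ} detects the components of $X^U$ by Thom systems, that is, by largest families of non-nilpotent elements with nilpotent pairwise products, in a localized quotient of $A=H_T^*(X)$. This requires a comparison of nilpotence in several rings, which rests on a finite generation theorem. Our point is that no quotient needs to be taken. Let $A_U$ be obtained from $A$ by inverting the homogeneous elements of $H^*(BT)$ that are nonzero in $H^*(BU)$. Borel localization writes $A_U$ as a product with one factor for each component of $X^U$, and a leading term argument shows that no factor splits further. Thus components are primitive idempotents, and inclusions are read off by multiplying them.

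The same two facts give the second main result of Goertsches--Zoller, \cite[Theorem 4.6]{GZ}, which is contained in Theorem \ref{thm:cohomology}:

\begin{thm*}
Suppose that $T$ acts smoothly and equivariantly formally on a closed orientable manifold $X$, and that $H^*(X)$ surjects onto the cohomology of each component of $X^T$. Then $H_T^*(X)$ determines the labelled poset $\chi$, the algebras $H_T^*(C)$ for $C\in\chi$, and all restriction maps between them.
\end{thm*}

The original proof goes through the Cohen--Macaulay property of normal sphere bundles, Lefschetz duality, an algebraic characterization of Thom classes, and a unique factorization result for Euler classes \cite[Lemmas 4.8--4.13]{GZ}. We replace all of these by the formula
\[
H_T^*(X^U)=A_U\cap(e_1A+\dots+e_kA)\subset A_T,
\]
where $e_1,\dots,e_k$ are the primitive idempotents of $A_T$. The formula remains true if $X$ is a compact $T$-space instead of a closed orientable manifold.

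Our proofs use the Borel localization theorem and textbook topology, and no result of \cite{All}, \cite{GZ} or \cite{Q} beyond these. The origins of the ideas are described in Remarks \ref{rem:credit1} and \ref{rem:credit2} and before Lemma \ref{lem:injective}. Section \ref{sec:remarks} explains the role of each hypothesis of the second theorem.

\section{Preliminaries}

Throughout, $T$ is a compact torus, cohomology has rational coefficients, and $R=H^*(BT)$. The equivariant cohomology of a $T$-space $X$ is the graded $R$-algebra $H_T^*(X)=H^*(X_T)$, where $X_T=ET\times_TX$. The action is \emph{equivariantly formal} if $H_T^*(X)\to H^*(X)$ is onto. In that case $H_T^*(X)$ is free over $R$ by the Leray--Hirsch theorem.

We keep the standing assumptions of \cite{GZ}: the spaces that occur are Hausdorff and locally contractible, and their cohomology is finite-dimensional. In particular, for a subtorus $U\subset T$ the fixed point set $X^U$ has finitely many components.\footnote{For compact $X$ it is enough to make these assumptions on $X$ itself. One then uses \v{C}ech cohomology, which does not change $H_T^*(X)$. Theorem \ref{thm:borel} for the $U$-action shows that $H^*(X^U)$ is finite-dimensional, and the proofs below stay the same.} They are $T$-invariant because $T$ is connected and Abelian.

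\begin{defn}[{\cite[Definition 2.1]{GZ}}]
Let $\chi$ be the set of components of the spaces $X^U$, where $U$ runs over all subtori of $T$, ordered by inclusion. For $C\in\chi$ let $\lambda(C)$ be the largest subtorus acting trivially on $C$. The labelled poset $(\chi,\lambda)$ is the \emph{connected orbit type stratification} of $X$.
\end{defn}

For a subtorus $U$, let $S_U\subset R$ be the multiplicatively closed set of homogeneous elements with nonzero image in $H^*(BU)$.

\begin{thm}[Borel localization]\label{thm:borel}
For a compact $T$-space $X$ and a subtorus $U\subset T$, restriction induces an isomorphism $S_U^{-1}H_T^*(X)\to S_U^{-1}H_T^*(X^U)$.
\end{thm}

See \cite[Theorem III.1]{Hs} or \cite[Theorem 3.2.6]{AP}. There the theorem is stated for any multiplicatively closed $S\subset R$ and the set of those $x\in X$ for which no element of $S$ vanishes in $H^*(BT_x)$. For $S=S_U$ this set is $X^U$: if $U\not\subset T_x$, then some character of $T$ is trivial on $T_x$ but not on $U$, and its Chern class lies in $S_U$.

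Our only other tool is the leading term argument by which Atiyah and Bott showed that certain Euler classes are not zero divisors \cite[Proposition 13.4]{AB}. We need it for pairs. The case $U=T$, $Z=\emptyset$ also occurs in \cite[Lemma 3.4]{GZ}.

\begin{lem}\label{lem:injective}
Let $Y$ be a $T$-space on which a subtorus $U$ acts trivially, and let $Z\subset Y$ be a closed invariant subspace, possibly empty.
\begin{enumerate}[(i)]
\item Suppose that $Y$ is connected, and let $\rho\colon H_T^*(Y)\to H_U^*(\mathrm{pt})=H^*(BU)$ be the restriction to a point. If $\rho(a)\neq0$, then multiplication by $a$ is injective on $H_T^*(Y,Z)$.
\item Multiplication by any $s\in S_U$ is injective on $H_T^*(Y,Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a subtorus $L$ with $T=U\times L$. Then $Y_T=BU\times Y_L$, so that
\[
H_T^*(Y)=H^*(BU)\otimes H_L^*(Y),\qquad H_T^*(Y,Z)=H^*(BU)\otimes H_L^*(Y,Z).
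\]
Grade both by the degree in the second factor. If $Y$ is connected, the part of $a$ in degree $0$ is $\rho(a)\otimes1$. Let $m_q$ be the lowest nonzero part of an element $m\neq0$ of $H_T^*(Y,Z)$. The part of $am$ in degree $q$ is $\rho(a)m_q$. It is nonzero because $H^*(BU)\otimes H_L^q(Y,Z)$ is free over the domain $H^*(BU)$. This proves (i). For (ii), apply (i) with $a=s$ to each component of $Y$.
\end{proof}

\section{Orbit type stratification}

In this section we build a labelled poset out of idempotents and show that its ramified part is $\overline\chi$. From now on $X$ is a compact $T$-space, and we write
\[
A=H_T^*(X),\qquad A_U=S_U^{-1}A.
\]

\begin{rem}\label{rem:credit1}
That localized equivariant cohomology sees the components of fixed point sets is classical, see \cite[Chapter IV]{Hs}. The poset of pairs $(U,C)$ used below, with $C$ a component of $X^U$, comes from \cite{Q} and \cite{All}, where such pairs correspond to prime ideals. The plan of first recovering this poset and then passing to its ramified elements is that of \cite{GZ}, see in particular \cite[Remark 3.1]{GZ}. Our idempotents also occur in the proof of \cite[Theorem 3.9]{GZ}, where their numerators serve to show that Thom systems exist. We work with the idempotents themselves, and so need no information on prime ideals or nilpotent elements.
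\end{rem}

Theorem \ref{thm:borel} gives an identification of rings
\begin{equation}\label{eq:product}
A_U=S_U^{-1}H_T^*(X^U)=\prod_C S_U^{-1}H_T^*(C),
\end{equation}
where $C$ runs over the components of $X^U$. Let $e_C^U\in A_U$ be the unit of the factor belonging to $C$. For subtori $V\subset U$ we have $S_V\subset S_U$, and hence a canonical map $A_V\to A_U$. It fits into a square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{H_T^*(X^V)\ar[r]\ar[d]&A_V\ar[d]\\ H_T^*(X^U)\ar[r]&A_U}}
\end{equation}
which commutes because the identifications \eqref{eq:product} are induced by restriction from $X$. The horizontal maps are injective by Lemma \ref{lem:injective}(ii).

Recall that a nonzero idempotent is \emph{primitive} if it is not a sum of two nonzero orthogonal idempotents.

\begin{prop}\label{prop:idempotents}
The map $C\mapsto e_C^U$ is a bijection from the components of $X^U$ to the primitive idempotents of $A_U$. If $V\subset U$ and $D$ is a component of $X^V$, then $C\subset D$ if and only if $e_D^Ve_C^U=e_C^U$ in $A_U$.
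\end{prop}

\begin{proof}
For the first claim it suffices to show that each factor in \eqref{eq:product} has exactly two idempotents. By Lemma \ref{lem:injective}(ii), $H_T^*(C)$ embeds into $S_U^{-1}H_T^*(C)$. So $0\neq1$ in this factor, and if $a/s$ is an idempotent in it, then
\[
a(s-a)=(s-a)a=0\quad\text{in }H_T^*(C).
\]
Since $\rho(a)+\rho(s-a)=\rho(s)\neq0$, Lemma \ref{lem:injective}(i) applies to one of $a$ and $s-a$. The other one therefore vanishes, and $a/s$ is $0$ or $1$.

The second claim holds because, by \eqref{eq:square}, the image of $e_D^V$ in $A_U$ is the sum of the $e_C^U$ with $C\subset D$.
\end{proof}

\begin{defn}
Let $P(A)$ be the set of pairs $(U,e)$, where $U\subset T$ is a subtorus and $e$ is a primitive idempotent of $A_U$. We label $(U,e)$ by $U$, and we set $(U,e)\leq(V,f)$ if $V\subset U$ and $fe=e$ in $A_U$.
\end{defn}

This definition involves only the $R$-algebra $A$. By Proposition \ref{prop:idempotents} we may write the elements of $P(A)$ as pairs $(U,C)$, with $C$ a component of $X^U$. Then $(U,C)\leq(V,D)$ means that $V\subset U$ and $C\subset D$. In particular $P(A)$ is a poset.

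\begin{defn}[{cf.\ \cite[Definition 3.13]{GZ}}]\label{defn:ramified}
For a poset $P$, let $\overline P$ be the smallest subset that contains the minimal elements of $P$ and, along with any two distinct elements, all their minimal upper bounds in $P$. The elements of $\overline P$ are called \emph{ramified}.
\end{defn}

\begin{ex}\label{ex:sphere}
Let $T=S^1\times S^1$ act coordinatewise on $S^4\subset\mathbb C^2\oplus\mathbb R$, with weights $x,y$. Then $R=\mathbb Q[x,y]$, and restriction to the two poles gives
\[
A=\{(f,g)\in R\times R\mid xy\text{ divides }f-g\}.
\]
If $xy\in S_U$, the primitive idempotents of $A_U$ are $(1,0)$ and $(0,1)$. Otherwise $U$ is trivial or one of the two coordinate circles, and $1$ is primitive. The poset $P(A)$ is infinite, but only five of its elements are ramified: the two with label $T$ and the three with idempotent $1$. They correspond to the poles, the two coordinate $2$-spheres, and $S^4$.
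\end{ex}

If $C$ is a component of $X^U$, then $C\subset X^{\lambda(C)}\subset X^U$, so $C$ is also a component of $X^{\lambda(C)}$. Hence there is a label preserving map
\[
\iota\colon\chi\longrightarrow P(A),\qquad \iota(C)=(\lambda(C),C).
\]

\begin{thm}\label{thm:poset}
For every compact $T$-space $X$, the map $\iota$ is an embedding of posets and restricts to an isomorphism $\overline\chi\cong\overline{P(A)}$. In particular, the $R$-algebra $H_T^*(X)$ determines $\overline\chi$ and $\lambda|_{\overline\chi}$.
\end{thm}

\begin{proof}
For $C\in\chi$ and $(V,D)\in P(A)$ we have
\begin{equation}\label{eq:adjoint}
\iota(C)\leq(V,D)\iff C\subset D,
\end{equation}
because $C\subset D\subset X^V$ already implies $V\subset\lambda(C)$. In particular $\iota$ is an embedding of posets.

Let $E\subset\chi$ be any subset. By \eqref{eq:adjoint}, the upper bounds of $\iota(E)$ are the pairs $(V,D)$ such that $D$ is an upper bound of $E$, and each such pair lies above the upper bound $\iota(D)$. Consequently $\iota$ maps the minimal upper bounds of $E$ in $\chi$ bijectively to the minimal upper bounds of $\iota(E)$ in $P(A)$. For $E=\emptyset$ these are the minimal elements of the two posets. Taking for $E$ the sets with two elements, we see that $\iota$ also matches each further step in the generation of $\overline\chi$ and $\overline{P(A)}$.
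\end{proof}

\begin{rem}
Definition \ref{defn:ramified} is the notion used in the introduction, examples and proofs of \cite{GZ}. Read literally, \cite[Definition 3.13]{GZ} asks for least upper bounds instead of minimal ones. The proof above covers that reading too, since by \eqref{eq:adjoint} the element $\iota(D)$ is the least upper bound of $\iota(E)$ exactly when $D$ is the least upper bound of $E$.
\end{rem}

\section{Cohomology}

We turn to the equivariant cohomology of the strata. In this section the compact $T$-space $X$ is equivariantly formal. Then $A$ is torsion-free over $R$, so that $A\subset A_U\subset A_T$ for all subtori $U$.

\begin{defn}\label{defn:H}
Let $e_1,\dots,e_k$ be the primitive idempotents of $A_T$, and let $B$ be the subalgebra $e_1A+\dots+e_kA$ of $A_T$. For $(U,e)\in P(A)$ we put
\[
\cH(U,e)=e\cdot(A_U\cap B)\subset A_T.
\]
\end{defn}

This is a graded $R$-algebra with unit $e$, and it is again constructed from $A$ alone.

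\begin{thm}\label{thm:cohomology}
Let $X$ be an equivariantly formal compact $T$-space, and assume that $H^*(X)\to H^*(F)$ is onto for each component $F$ of $X^T$.
\begin{enumerate}[(i)]
\item There are isomorphisms of graded $R$-algebras $H_T^*(C)\cong\cH(U,e_C^U)$, for all $(U,C)\in P(A)$. For $(U,C)\leq(V,D)$ they turn the restriction $H_T^*(D)\to H_T^*(C)$ into multiplication by $e_C^U$.
\item Suppose in addition that $X$ is a closed orientable manifold and the action is smooth. Then $p\in P(A)$ lies in $\iota(\chi)$ if and only if there is no $q<p$ for which the map $\cH(p)\to\cH(q)$ from (i) is bijective.
\end{enumerate}
In the situation of (ii), the graded $R$-algebra $H_T^*(X)$ therefore determines $(\chi,\lambda)$, the algebras $H_T^*(C)$ for $C\in\chi$, and the restrictions $H_T^*(D)\to H_T^*(C)$ for $C\subset D$.
\end{thm}

\begin{ex}
In Example \ref{ex:sphere} we have $B=R\times R$. Let $U=\{1\}\times S^1$, so that $S_U$ consists of the homogeneous polynomials not divisible by $x$. Then
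\[
\cH(U,1)=A_U\cap B=\{(f,g)\in R\times R\mid x\text{ divides }f-g\}.
\]
This is the equivariant cohomology of the $2$-sphere fixed by $U$.
\end{ex}

By means of the injections $H_T^*(X^U)\to A_U\subset A_T$ from \eqref{eq:square}, we regard every $H_T^*(X^U)$ as a subalgebra of $A_T$. As \eqref{eq:square} commutes, the restriction maps $H_T^*(X^V)\to H_T^*(X^U)$, $V\subset U$, become inclusions. The proof of the theorem needs one lemma, which does not use the surjectivity assumption.

\begin{lem}\label{lem:intersection}
For every subtorus $U\subset T$ we have $H_T^*(X^U)=A_U\cap H_T^*(X^T)$.
\end{lem}

\begin{proof}
We have just seen the inclusion ``$\subset$''. Let $b\in A_U\cap H_T^*(X^T)$, and choose $s\in S_U$ with $sb\in A\subset H_T^*(X^U)$. In the exact sequence of $R$-modules
\[
H_T^*(X^U)\longrightarrow H_T^*(X^T)\overset{\delta}{\longrightarrow}H_T^{*+1}(X^U,X^T)
\]
we have $s\,\delta(b)=\delta(sb)=0$. Lemma \ref{lem:injective}(ii) gives $\delta(b)=0$, and so $b\in H_T^*(X^U)$.
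\end{proof}

\begin{rem}\label{rem:credit2}
Lemma \ref{lem:intersection} is a simple instance of the method of Chang and Skjelbred \cite{CS}, who relate the ideal of all $s\in R$ for which $sb$ extends to $X$ to the fixed point sets of subtori. See also \cite{BV}. For elementary Abelian $p$-groups, Dwyer and Wilkerson \cite{DW} likewise recover the equivariant cohomology of fixed point sets as a subalgebra of a localization. They single it out by Steenrod operations, where we intersect with $B$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
(i) Let $F$ be a component of $X^T$. The composition $A\to H^*(X)\to H^*(F)$ is onto. This says that the $R$-linear restriction $A\to H_T^*(F)=R\otimes H^*(F)$ is onto modulo $R^{>0}$, so it is onto by induction on the degree. Hence the factor $H_T^*(F)$ of $H_T^*(X^T)$ equals $e_F^TA$. Summing over $F$ and using Proposition \ref{prop:idempotents}, we get $H_T^*(X^T)=B$. Lemma \ref{lem:intersection} now reads
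\[
H_T^*(X^U)=A_U\cap B,
\]
and multiplication by $e_C^U$ identifies the factor $H_T^*(C)$ with $\cH(U,e_C^U)$.

For $(U,C)\leq(V,D)$, the restriction $H_T^*(D)\to H_T^*(C)$ is the composition
\[
H_T^*(D)\longrightarrow H_T^*(X^V)\longrightarrow H_T^*(X^U)\longrightarrow H_T^*(C),
\]
where the first map is extension by zero. Inside $A_T$ the first two maps are inclusions, and the third is multiplication by $e_C^U$.

(ii) If $p=(V,D)$ is not in $\iota(\chi)$, then $q=\iota(D)<p$ by \eqref{eq:adjoint}. By (i), the map $\cH(p)\to\cH(q)$ corresponds to the identity of $H_T^*(D)$.

Conversely, let $p=\iota(D)$ and $q=(U,C)<p$. Then $C\subsetneq D$ by \eqref{eq:adjoint}. Both are closed connected submanifolds of $X$, so $\dim C<\dim D$. The torus $\lambda(D)$ acts on the fibers of the normal bundle of $D$ in $X$ without nonzero fixed vectors. The weight decomposition therefore gives this bundle a complex structure, and $D$ is orientable. Thus $H^{\dim D}(D)\neq0=H^{\dim D}(C)$, and $H^*(D,C)\neq0$. Let $n$ be the lowest degree with $H^n(D,C)\neq0$. The Serre spectral sequence of $(D_T,C_T)\to BT$ vanishes below row $n$, so $H_T^n(D,C)\cong H^n(D,C)\neq0$. Hence $H_T^*(D)\to H_T^*(C)$ is not bijective.

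The last assertion of the theorem follows from (i) and (ii), because $\iota$ is a label preserving embedding of posets.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:remarks}

Smoothness and orientability enter only in part (ii) of Theorem \ref{thm:cohomology}, where they ensure that a proper inclusion of strata changes the cohomology. Part (i) applies to all equivariantly formal compact $T$-spaces with finitely many fixed points, for instance to singular Schubert varieties. Orientability cannot be dropped from part (ii).

\begin{ex}
Let $T=S^1$ act on $\mathbb{RP}^2$ by rotations. There is one fixed point, so $\chi$ has two elements. As $\mathbb{RP}^2$ is rationally acyclic, the assumptions of part (i) hold and $A=R$. This is also the equivariant cohomology of a point, for which $\chi$ has one element.
\end{ex}

The surjectivity assumption was used once, to prove $B=H_T^*(X^T)$. Without it $A$ does not determine the cohomology of the strata, see \cite[Example 4.5]{GZ}. However, if $B$ is replaced by $H_T^*(X^T)$ in Definition \ref{defn:H}, then the rest of the proof of Theorem \ref{thm:cohomology} goes through unchanged. So for every smooth, equivariantly formal action on a closed orientable manifold $X$, the homomorphism $H_T^*(X)\to H_T^*(X^T)$ determines $(\chi,\lambda)$, the equivariant cohomology of all strata, and the restriction maps between them.

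\end{document}
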